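\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nag}{\nabla^\gamma}
\newcommand{\xig}{|\xi^\gamma|}
\newcommand{\jap}{\langle\xi\rangle}
\newcommand{\bD}{\mathbf D}
\newcommand{\br}{\mathbf r}
\newcommand{\Pig}{\mathfrak P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\tX}{\widetilde X}
\newcommand{\dt}{\partial_t}
\newcommand{\uV}{\underline V}
\newcommand{\uu}{\underline u}
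\newcommand{\uF}{\underline F}
\newcommand{\uo}{\underline\omega}

\title{A short proof of large time existence for $3D$ water-waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez-Samaniego and Lannes proved a large time existence theorem for
the $3D$ water-waves equations which holds uniformly from shallow to
deep water, for uneven bottoms and for weakly transverse waves. We give
a short, self-contained proof of this theorem over its whole range of
parameters. On a flat strip, the relations between the potential, the
velocity and the surface are bilinear. Once Alinhac's good unknown is
corrected by one term, the Leibniz formula and a single elliptic estimate
give the quasilinear structure of the equations. The solution is then
obtained by vanishing viscosity.
\end{abstract}

\section{Introduction}

\subsection{General setting}

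A layer of ideal fluid in irrotational motion under gravity is described
by two functions of time and of $X=(x,y)\in\R^2$: the elevation $\zeta$
of its surface, and the value $\psi$ of the velocity potential on this
surface \cite{Za,CS}. In the dimensionless variables of \cite{AL}, they
solve
\begin{equation}\label{ww}
\left\{\begin{aligned}
&\dt\zeta-\frac1{\mu\nu}\cG\psi=0,\\
&\dt\psi+\zeta+\frac{\eps}{2\nu}|\nag\psi|^2
-\frac{\eps\mu}{\nu}\,
\frac{(\frac1\mu\cG\psi+\eps\nag\zeta\cdot\nag\psi)^2}
{2(1+\eps^2\mu|\nag\zeta|^2)}=0 .
\end{aligned}\right.
\end{equation}
Here $\nag=(\partial_x,\gamma\partial_y)$, $\nu=(1+\sqrt\mu)^{-1}$, and
$\cG\psi=(\partial_Z\Phi-\eps\mu\nag\zeta\cdot\nag\Phi)_{|Z=\eps\zeta}$,
where $\Phi$ is the finite energy solution of
\begin{equation}\label{lap}
\left\{\begin{aligned}
&\partial_Z^2\Phi+\mu\nag\cdot\nag\Phi=0,
\qquad -1+\beta b<Z<\eps\zeta,\\
&\Phi_{|Z=\eps\zeta}=\psi,\qquad
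(\partial_Z\Phi-\beta\mu\nag b\cdot\nag\Phi)_{|Z=-1+\beta b}=0 .
\end{aligned}\right.
\end{equation}
The parameters measure the amplitude of the waves ($\eps$), the
shallowness ($\mu$), the anisotropy ($\gamma$) and the amplitude of the
bottom $b$ ($\beta$). For a given $M>0$, they range over
\[
\mathcal P_M=\big\{(\eps,\mu,\gamma,\beta)\in
(0,1]\times(0,\infty)\times(0,1]\times[0,1]:\
\eps\sqrt\mu\le M,\ \beta\le M\eps\big\}.
\]

For fixed parameters, the Cauchy problem with large Sobolev data was
solved by Wu \cite{Wu} in infinite depth and by Lannes \cite{L05} in
finite depth. The justification of asymptotic models requires more: the
solution must exist, and stay bounded, for times of order $\nu/\eps$,
uniformly over $\mathcal P_M$. This is the main result (Theorem 5.1) of
Alvarez-Samaniego and Lannes \cite{AL}. They deduce it from tame
estimates on the linearized equations and from a Nash--Moser theorem for
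singular evolution equations \cite{AL2}.

Later proofs dispense with the Nash--Moser scheme. Iguchi \cite{Ig} turned
the equations into a quasilinear system in the shallow-water regime.
Lannes \cite[Chapters 2--4]{L13} developed this approach in general, and
his proof is the closest to ours. It rests on precise estimates for the
shape derivatives and the commutators of $\cG$, and it constructs the
solution from a mollified system. Castro and Lannes \cite{CL} and Fradin
\cite{Fr} work inside the fluid and allow for vorticity. In particular,
\cite{Fr} gives another proof for $\mu\le1$ and $\gamma=1$, which uses
estimates on the pressure and semi-Lagrangian coordinates. Reaching the
same time scale when $\beta\gg\eps$ is a different question, which we do
not address; see \cite{MG} for the case with surface tension, and the
recent preprint \cite{FM}.

\subsection{Presentation of the results}

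We prove the theorem of \cite{AL} on all of $\mathcal P_M$; it is stated
as Theorem \ref{main} below. The only tools taken for granted are
elementary facts on Sobolev spaces, the Lax--Milgram and Picard theorems,
and Gronwall's lemma. No earlier result on water-waves is used.

Section \ref{prel} contains a Leibniz formula and an elliptic estimate on
a strip whose depth is $1/\nu$. With this depth, shallow and deep water
need not be distinguished.

Section \ref{DN} contains the main step. We keep the velocity $u$ as an
unknown next to the potential $\phi$, so that the relations in the fluid
are \emph{bilinear} in $u$ and in the function $\sigma$ that flattens the
domain. We differentiate them $N$ times and set
\begin{equation}\label{introgood}
\varphi=\partial^N\phi-u_3\,\partial^N\sigma
-N\,\partial u_3\,\partial^{N-1}\sigma .
\end{equation}
Because of the last term, every contribution of the Leibniz formula is
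either a term of the linearized equations, or part of an exact gradient
or curl, or has one derivative to spare. The elliptic estimate then gives
the quasilinear form of \eqref{ww} directly (Proposition \ref{quasi}).
This replaces the tame estimates on shape derivatives, the commutator
estimates on $\cG$ and the regularizing changes of variables of
\cite{L13}. It also requires no estimate on the pressure.

In Section \ref{energy} we add the same viscosity to both equations and
derive the energy estimates. One linear estimate yields the uniform
bounds, the convergence of the viscous solutions, and uniqueness. The
theorem follows in Section \ref{sectmain}. The change of variables is
checked in Appendix \ref{app}.

Several ingredients come from earlier work. The first two terms of
\eqref{introgood} form Alinhac's good unknown \cite{Ali}, which was brought
to water-waves in \cite{L05,AM} and applied to the velocity field in
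\cite{CL,Fr}. The whole of \eqref{introgood} can be seen as an elementary
substitute for the paraproduct used in \cite{AM}. Subprincipal terms are
also tracked in the theory with surface tension \cite{RT},
\cite[Chapter 9]{L13}. The norms, the symmetrizer and the integration by
parts in Lemma \ref{linear} are those of \cite{AL}. Rousset and Tzvetkov
\cite[Section 8]{RT} used a fourth order viscosity to construct
capillary-gravity waves, and equal damping of $\zeta$ and $\psi$ appears
in the model of \cite{DDZ}. Our contribution is the computation of
\S\ref{good} and the short argument built on it. We do not try to save
derivatives, and \cite{L13,Fr} are sharper in this respect.

\subsection{Notations}

\noindent
- We set $\delta=\eps/\nu$ and $\kappa=\nu\sqrt\mu$. On $\mathcal P_M$,
one has $\eps\le\delta\le1+M$, $0<\kappa<1$ and
$\eps\sqrt\mu=\kappa\delta$. The depth of the fluid is
$h=1+\eps\zeta-\beta b$.

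\noindent
- The norm of $H^k=H^k(\R^2)$ is $|\cdot|_k$, the $L^2$ pairing is
$(\cdot,\cdot)$, and $\Lambda^2=1-\partial_x^2-\partial_y^2$.

\noindent
- With $\xi^\gamma=(\xi_1,\gamma\xi_2)$, let $\Pig$ be the Fourier
multiplier of symbol $\nu^{-1/2}\xig(1+\sqrt\mu\xig)^{-1/2}$, and let
$[f]_k=|\Pig f|_k$. This is a Hilbert norm on the space $\cH^k$ of the $f$
such that $\nabla f\in H^{k-1/2}$, taken modulo constants.

\noindent
- For $U=(\zeta,\psi)$ we use the space $\tX^k=H^k\times\cH^k$ of
\cite{AL}, and also $\cX^k=H^{k+1}\times\cH^k$. The inclusions
$\tX^{k+1}\subset\cX^k\subset\tX^k$ have norm at most one.

\noindent
- The strip is $\cS=\R^2\times(-1/\nu,0)$, with vertical variable $z$, and
\[
\bD=(D_1,D_2,D_3)=(\nag,\kappa^{-1}\partial_z).
\]
The norm of $L^2_zH^k$ is $\|\cdot\|_k$, and $\uo$ is the trace of $\omega$
at $z=0$.

\noindent
- Constants implied by $\lesssim$ depend only on Sobolev indices.
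Constants $C$ and $c>0$ may also depend on $M$, on the Sobolev norm of $b$
which is assumed finite, and on a positive lower bound for $h$. Any other
dependence is indicated. \emph{They never depend on
$(\eps,\mu,\gamma,\beta)$}, except in Proposition \ref{diff}.

\section{Preliminary results}\label{prel}

\subsection{Product estimates and the Leibniz formula}

We use the embedding $H^2\subset L^\infty$, interpolation between Sobolev
norms, and the product estimate
\begin{equation}\label{prod}
|fg|_k\lesssim|f|_l\,|g|_{l'}\qquad
\text{if }0\le k\le\min(l,l')\text{ and }l+l'\ge k+2 .
\end{equation}
By duality, $|fg|_{-1}\lesssim|f|_2|g|_{-1}$. We also use Moser's estimate
$|\Gamma(f)|_k\le C(|f|_{L^\infty})|f|_k$, for $k\ge 0$ and $\Gamma$ smooth
with $\Gamma(0)=0$.

With $r=\xig\le|\xi|$, one has
$\Pig^2=(1+\sqrt\mu)r^2/(1+\sqrt\mu\,r)\le\max(r,r^2)$. Moreover $\Pig$
increases with $r$ while $\Pig/r$ decreases. Therefore
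\begin{equation}\label{symb}
\Pig(\xi)\le\jap,\qquad \kappa\,\Pig(\xi)^2\le|\xi|,\qquad
\Pig(\xi+\xi')\le\Pig(\xi)+\Pig(\xi').
\end{equation}
In particular $[f]_k\le|f|_{k+1}$.

Let $N\ge5$ and let $\partial$ be $\partial_x$ or $\partial_y$. We write
the Leibniz formula as
\begin{equation}\label{leib}
\partial^N(fg)=(\partial^Nf)g+L_fg+\cR(f,g),
\end{equation}
where
\[
L_fg=f\,\partial^Ng+L'_fg,\qquad
L'_fg=N\,\partial f\,\partial^{N-1}g,\qquad
\cR(f,g)=\sum_{j=2}^{N-1}\binom Nj\partial^jf\,\partial^{N-j}g .
\]

\begin{lemm}\label{lemleib}
Let $m$ be one of the weights $1$, $\jap$, $1+\Pig$, and let $|f|_{k,m}$
be the $H^k$ norm of the function whose Fourier transform is $m\hat f$.
Then
\begin{gather*}
|fg|_{0,m}\lesssim|f|_{2,m}|g|_{0,m},\qquad
|L'_fg|_{0,m}\lesssim|f|_{3,m}|g|_{N-1,m},\\
|\cR(f,g)|_{0,m}\lesssim|f|_{N-1,m}|g|_{N-2,m}.
\end{gather*}
\end{lemm}

\begin{proof}
Each weight is subadditive and at least $1$, so that
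$m(\xi+\xi')\le2m(\xi)m(\xi')$. Apply \eqref{prod} to the functions with
Fourier transforms $m|\hat f|$ and $m|\hat g|$. This gives
$|fg|_{0,m}\lesssim|f|_{l,m}|g|_{l',m}$ for $l,l'\ge0$ and $l+l'\ge2$, and
the first two bounds follow. For the $j$-th term of $\cR$, take $l=N-1-j$
and $l'=j-2$.
\end{proof}

\subsection{Elliptic estimates on a strip}

Define an extension $f^\dag$ of $f$ to $\cS$ by
\[
\widehat{f^\dag}(\xi,z)=
\frac{\cosh((\kappa z+\sqrt\mu)\xig)}{\cosh(\sqrt\mu\xig)}\,\hat f(\xi).
\]

\begin{lemm}\label{trace}
For all $k\in\R$,
\[
\|\bD f^\dag\|_k\lesssim[f]_k,\qquad [\uo]_k\lesssim\|\bD\omega\|_k,\qquad
\sup_z|\omega|_k\lesssim\|\omega\|_k+\|D_3\omega\|_k .
\]
\end{lemm}

\begin{proof}
Fix $\xi\ne0$. Among the functions $w(z)$ with $w(0)=1$, the integral
$\int_{-1/\nu}^0(\xig^2|w|^2+\kappa^{-2}|w'|^2)\,dz$ is smallest for the
above quotient of hyperbolic cosines, which solves the Euler--Lagrange
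equation with $w'(-1/\nu)=0$. The minimum is
$\kappa^{-2}w'(0)=\kappa^{-1}\xig\tanh(\sqrt\mu\xig)$. It is comparable to
$\Pig^2$ since $\tanh r$ is comparable to $r/(1+r)$. The first two bounds
follow by Plancherel's theorem. The last one is the Sobolev embedding on
an interval of length $1/\nu\ge1$, since $\kappa\le1$.
\end{proof}

The strip is mapped onto the fluid domain by
$Z=(\kappa z+\sigma)/\sqrt\mu$, where
\begin{equation}\label{sigma}
\sigma=\kappa\delta(1+\nu z)\zeta-\kappa\beta z\,b .
\end{equation}
Note that $1+D_3\sigma=h$ and $\underline\sigma=\kappa\delta\zeta$. We
introduce the $3\times3$ matrices
\[
J=\begin{pmatrix}I&\nag\sigma\\0&h\end{pmatrix},\qquad
K=h(J^{-1})^T=\begin{pmatrix}hI&0\\-(\nag\sigma)^T&1\end{pmatrix},\qquad
A=KJ^{-1}.
\]
Let $n\ge3$ be an integer, $\zeta,b\in H^{n+1}$ and $\inf h>0$. Since
$|\nu z|\le1$ and $\beta\le M\eps$,
\begin{equation}\label{sigbound}
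\sup_z\big(|\sigma|_{n+1}+|\bD\sigma|_n\big)\le\delta\,C(|\zeta|_{n+1}).
\end{equation}
Thus $J^{\pm1}$, $K$ and $A$ differ from the identity by bounded elements
of $L^\infty_zH^n$, and they are bounded multipliers of $L^2_zH^k$ for
$0\le k\le n$. The matrix $A$ is symmetric, and
$Av\cdot v=h|J^{-1}v|^2\ge c|v|^2$ with $c=c(|\zeta|_{n+1})$.

\begin{prop}\label{ell}
Under these assumptions, let $0\le k\le n$ be an integer, $f\in\cH^k$ and
$\br\in(L^2_zH^k)^3$. There is a unique pair $(\chi,g)$ with
$\bD\chi\in L^2(\cS)$, $\underline\chi=f$, $g\in H^{-1/2}$ and
\begin{equation}\label{var}
\int_\cS(A\bD\chi+\br)\cdot\bD\omega=(g,\uo)\qquad
\text{for all }\omega\in H^1(\cS).
\end{equation}
Moreover, with $C=C(|\zeta|_{n+1})$,
\[
\|\bD\chi\|_k+|g|_{k-1}+\kappa^{1/2}|g|_{k-1/2}
\le C\big([f]_k+\|\br\|_k\big).
\]
\end{prop}

\begin{proof}
Write $\chi=f^\dag+\chi_0$ and $\br_0=\br+A\bD f^\dag$. The space
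$\{\omega\in H^1(\cS):\uo=0\}$ is complete for the norm $\|\bD\omega\|_0$,
by Poincar\'e's inequality. The Lax--Milgram theorem gives a unique
$\chi_0$ in this space such that
$\int_\cS(A\bD\chi_0+\br_0)\cdot\bD\omega=0$ whenever $\uo=0$, and
$\|\bD\chi_0\|_0\le C\|\br_0\|_0$.

A horizontal derivative $\partial^\alpha\chi_0$, $1\le|\alpha|\le k$,
solves the same problem with $\br_0$ replaced by
$\partial^\alpha\br_0+[\partial^\alpha,A]\bD\chi_0$; as usual, this is
justified with difference quotients. By \eqref{prod}, the commutator is
bounded in $L^2(\cS)$ by $C\|\bD\chi_0\|_{|\alpha|-1}$. Induction and
Lemma \ref{trace} give the bound on $\bD\chi$.

The left-hand side of \eqref{var} now depends only on $\uo$, and this
defines $g$. Taking $\omega=v^\dag$, we get
$|(g,v)|\lesssim\|A\bD\chi+\br\|_k[v]_{-k}$. By \eqref{symb}, $[v]_{-k}$ is
at most $|v|_{1-k}$ and at most $\kappa^{-1/2}|v|_{1/2-k}$. The bounds on
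$g$ follow by duality.
\end{proof}

\section{The Dirichlet-Neumann operator}\label{DN}

\subsection{Basic properties}

When $\br=0$, we denote the solution of \eqref{var} by $\chi=f^\flat$,
$g=Gf$. For $f,v\in\cH^0$ we write
\begin{equation}\label{green}
(Gf,v)=\int_\cS A\bD f^\flat\cdot\bD\omega,\qquad
\text{for any $\omega$ with $\bD\omega\in L^2(\cS)$ and $\uo=v$}.
\end{equation}
This agrees with the usual pairing when $v\in H^{1/2}$. The choice
$\omega=v^\flat$ shows that this bilinear form is symmetric and, by Lemma
\ref{trace} and Proposition \ref{ell}, that
\begin{equation}\label{coer}
|(Gf,v)|\le C[f]_0[v]_0,\qquad (Gf,f)\ge c[f]_0^2 ,
\end{equation}
with constants depending on $|\zeta|_4$.

To a state $U=(\zeta,\psi)$ we associate the potential $\phi=\psi^\flat$,
the velocity $u=(V,u_3)=J^{-1}\bD\phi$ and the flux $F=Ku=A\bD\phi$.
Explicitly,
\begin{equation}\label{bilin}
\bD\phi=u+u_3\bD\sigma,\qquad
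F=\big(V+VD_3\sigma,\ u_3-V\cdot\nag\sigma\big),\qquad
\int_\cS F\cdot\bD\omega=(G\psi,\uo).
\end{equation}
Appendix \ref{app} shows that $G=\frac1{\mu\nu}\cG$ and that \eqref{ww}
reads $\dt U=\cN(U)$, where
\begin{equation}\label{N}
\cN_1=G\psi=\kappa^{-1}\uF_3,\qquad
\cN_2=-\zeta-\frac\delta2|\uu|^2+\delta\,\uu_3\uF_3 .
\end{equation}
Finally, we set $W=\kappa\delta\,\uu_3$.

\begin{prop}\label{smooth}
Let $n\ge3$ be an integer, $b\in H^{n+1}$, $U\in\cX^n$ and $\inf h>0$.

\noindent{\bf i.} One has
\begin{equation}\label{curl}
A\bD u_3=(D_3V,\,-\nag\cdot V)
\end{equation}
and, for all integers $1\le k\le n+1$, with $C=C(|\zeta|_{n+1})$,
\begin{equation}\label{vert}
\|\bD u\|_{k-1}+|\uu|_{k-1}+[\uu]_{k-1}\le C\|u\|_k .
\end{equation}
{\bf ii.} The maps sending $U$ to $u\in L^2_zH^n$, to $\uu\in H^{n-1}$ and
to $\cN(U)\in\cX^{n-2}$ are $C^\infty$ on $\{U\in\cX^n:\inf h>0\}$. These
maps, and each of their derivatives, are bounded by $C(|U|_{\cX^n})$.
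\end{prop}

\begin{proof}
{\bf i.} The function $\Phi$ is smooth inside the fluid, so that $u$ is
$C^1$ in $\cS$. By \eqref{bilin}, $D_3(V+u_3\nag\sigma)=\nag(hu_3)$ and
$\bD\cdot F=0$. Since $D_3\nag\sigma=\nag h$, these relations become
\begin{equation}\label{cr}
D_3V+D_3u_3\,\nag\sigma=h\nag u_3,\qquad
D_3u_3-\nag\sigma\cdot D_3V=-h\nag\cdot V .
\end{equation}
They say that $JD_3u=h\bD u_3$ and $KD_3u=h(D_3V,-\nag\cdot V)$, which
gives \eqref{curl}. They also give
\[
(1+|\nag\sigma|^2)D_3u_3=h(\nag\sigma\cdot\nag u_3-\nag\cdot V).
\]
Hence $D_3u$ is a linear combination of the components of $\nag u$, whose
coefficients are smooth functions of $\bD\sigma$. This bounds
$\|\bD u\|_{k-1}$, and Lemma \ref{trace} bounds the traces.

{\bf ii.} Let $\Pi$ be the orthogonal projection of $L^2(\cS)^3$ onto
$\mathcal V=\{\bD\omega:\omega\in H^1(\cS),\ \uo=0\}$. It commutes with
horizontal translations, so it has norm one on each $L^2_zH^k$. By
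Proposition \ref{ell}, for $0\le k\le n$ the operator $\Pi A$ is
invertible on $\mathcal V\cap L^2_zH^k$, with inverse bounded by $C$, and
\begin{equation}\label{inv}
\bD f^\flat=\bD f^\dag-(\Pi A)^{-1}\Pi A\,\bD f^\dag .
\end{equation}
The map $\zeta\mapsto\bD\sigma$ is affine and uniformly bounded from
$H^{n+1}$ to the algebra $L^\infty_zH^n$. The matrices $A$, $K$, $J^{-1}$
are polynomials in $\bD\sigma$ and $1/h$. Inversion is a smooth operation,
and its derivatives are bounded by powers of the norm of the inverse. The
claim therefore holds for $u$ and $F$ in $L^2_zH^n$ and, by part i, for
$D_3u$ in $L^2_zH^{n-1}$.

Now $\uu\in H^{n-1}$ is a bounded linear function of $(u,D_3u)$. Likewise
$G\psi\in H^{n-1}$ is a bounded linear function of $F$, since
$(G\psi,v)=\int_\cS F\cdot\bD v^\dag$. Finally, $\cN_2$ is a polynomial in
$\zeta$, $\nag\zeta$ and $\uu$, with values in $H^{n-1}\subset\cH^{n-2}$.
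\end{proof}

\subsection{The good unknown}\label{good}

From now on, $N\ge12$ is a fixed integer and $b\in H^{N+5}$. We need to
differentiate the equations in two ways, and we treat both at once. Given
$U$ with $\inf h>0$, a dot has one of the following meanings.
\begin{itemize}
\item[(a)] $U\in\cX^{N+4}$ and $\dot f=\partial^Nf$, with
$\partial\in\{\partial_x,\partial_y\}$. The operators $L$, $L'$, $\cR$ are
those of \eqref{leib}.
\item[(b)] $U\in\cX^7$ and $\dot f$ is the derivative of $f$ with respect
to the state, in a direction $\dot U\in\cX^7$. We then set $L_fg=f\dot g$
and $L'=\cR=0$.
\end{itemize}
In both cases the dot commutes with $\bD$ and with traces, and
\begin{equation}\label{rules}
\begin{gathered}
(fg)^{\displaystyle\cdot}=\dot fg+L_fg+\cR(f,g),\qquad
L_fg=f\dot g+L'_fg,\\
D_l(L_fg)=L_fD_lg+L_{D_lf}\,g .
\end{gathered}
\end{equation}
The good unknown and its trace are
\[
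\varphi=\dot\phi-L_{u_3}\sigma,\qquad
\Psi=\underline\varphi=\dot\psi-L_W\zeta .
\]

\begin{prop}\label{quasi}
In both cases,
\begin{align}
\dot\cN_1&=G\Psi-\delta\uV\cdot\nag\dot\zeta+\delta\rho_1,\label{q1}\\
\dot\cN_2-L_W\cN_1&=-(1+\delta\uV\cdot\nag W)\dot\zeta
-\delta\uV\cdot\nag\Psi+\delta\rho_2 .\label{q2}
\end{align}
In case {\rm(b)}, $\rho_1=-\dot\zeta\,\nag\cdot\uV$ and $\rho_2=0$. In case
{\rm(a)},
\begin{align}
[\Psi]_0+|\rho_1|_0+[\rho_2]_0&\le C(|\zeta|_N,\|u\|_N),\label{rem}\\
\|\partial^Nu\|_0&\le C(|\zeta|_N)\times\big([\Psi]_0+\|u\|_{N-1}\big).
\label{back}
\end{align}
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{The relations in the strip.} For a component $f$ of
$u$ and $l=1,2,3$, the rules \eqref{rules} give
\begin{equation}\label{master}
(fD_l\sigma)^{\displaystyle\cdot}
=\dot f\,D_l\sigma+D_l(L_f\sigma)-\dot\sigma\,D_lf
+\big\{\cR(f,D_l\sigma)-L'_{D_lf}\,\sigma\big\}.
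\end{equation}
We write $\equiv$ for equality up to a term $r$ which vanishes in case (b)
and which, in case (a), satisfies
\[
\|r\|_j\le\delta\,C(|\zeta|_N)\,\|u\|_{N-1+j},\qquad j=0,1 .
\]
The term in braces is of this kind, by Lemma \ref{lemleib} with
$m=\jap^j$, together with \eqref{sigbound} and \eqref{vert} for $n=N-1$.
Such terms are stable under multiplication by $A$ and $J^{-1}$.

Applying \eqref{master} to the first two relations of \eqref{bilin}, we
obtain
\begin{align}
\bD\varphi&\equiv J\dot u-\dot\sigma\,\bD u_3,\label{dphi}\\
\dot F&\equiv K\dot u-\dot\sigma\,(D_3V,-\nag\cdot V)
+(D_3L_V\sigma,\,-\nag\cdot L_V\sigma).\label{dF}
\end{align}
Since $AJ=K$, the identity \eqref{curl} shows that the first two terms on
the right of \eqref{dF} are $A$ times the right-hand side of \eqref{dphi}.

The part $\sigma_b=-\kappa\beta zb$ of $\sigma$ is negligible in the last
term of \eqref{dF}. Indeed, $L_V\sigma_b=0$ in case (b), while in case (a)
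the smoothness of $b$ gives
\[
\|\bD L_V\sigma_b\|_1\le C\delta\,(\|u\|_4+\|\bD u\|_4)
\le\delta\,C(|\zeta|_N)\|u\|_5 .
\]
With $\ell=\kappa\delta(1+\nu z)L_V\zeta$, we have thus found that
\begin{equation}\label{key}
\dot F=A\bD\varphi+(D_3\ell,\,-\nag\cdot\ell)+\br,\qquad \br\equiv0 .
\end{equation}

\noindent{\bf Step 2.} \emph{The first equation.} The middle term of
\eqref{key} is a curl and $\ell$ vanishes at the bottom, so that
\[
\int_\cS(D_3\ell,-\nag\cdot\ell)\cdot\bD\omega
=-\int_\cS D_3(\omega\,\nag\cdot\ell)
=-\delta\,(\nag\cdot L_{\uV}\zeta,\uo).
\]
The last relation of \eqref{bilin} gives
$\int_\cS\dot F\cdot\bD\omega=(\dot\cN_1,\uo)$. Consequently, the pair
\[
\chi=\varphi-\Psi^\flat,\qquad
g=\dot\cN_1+\delta\nag\cdot L_{\uV}\zeta-G\Psi
\]
solves \eqref{var} with $f=0$. Proposition \ref{ell} yields
\begin{equation}\label{cons}
|g|_0\le C\|\br\|_1,\qquad
\|\bD\varphi\|_0\le C\big([\Psi]_0+\|\br\|_0\big),\qquad C=C(|\zeta|_N).
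\end{equation}
We get \eqref{q1} with
$\rho_1=g/\delta-\dot\zeta\,\nag\cdot\uV-\nag\cdot L'_{\uV}\zeta$. This has
the stated form in case (b). In case (a) it has the stated bound, since
$|L'_{\uV}\zeta|_1\lesssim|\uV|_4|\zeta|_N$.

In case (a), we also have
$\|\dot\sigma\bD u_3\|_0\le C(|\zeta|_N)\|u\|_3$. Hence \eqref{dphi} and
\eqref{cons} give \eqref{back}. Moreover \eqref{dphi} bounds
$[\Psi]_0\lesssim\|\bD\varphi\|_0$ as claimed in \eqref{rem}.

\medskip
\noindent{\bf Step 3.} \emph{The second equation.} In this step all
functions are evaluated at $z=0$, and $m=1+\Pig\le2\jap$. In case (a), it
follows from \eqref{vert} that
\[
|u|_{N-1,m}+|\zeta|_{N-1,m}+|F_3|_{N-2,m}\le C,\qquad
C=C(|\zeta|_N,\|u\|_N).
\]
We write $\approx$ for equality up to a term which vanishes in case (b)
and is bounded by $C\delta$ in the norm $|\cdot|_{0,m}$ in case (a). By
Lemma \ref{lemleib}, such terms are stable under multiplication by
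$\delta V$. The same lemma, applied to \eqref{N} and to \eqref{master}
with $l=1,2$, gives
\begin{align*}
\dot\cN_2&\approx-\dot\zeta-\delta\,(u\cdot\dot u-\dot u_3F_3)
+\delta L_{u_3}F_3,\\
\nag\Psi&\approx\dot V+\dot u_3\nag\sigma-\dot\zeta\,\nag W .
\end{align*}
Now $\delta L_{u_3}F_3=L_W\cN_1$ and
$u\cdot\dot u-\dot u_3F_3=V\cdot(\dot V+\dot u_3\nag\sigma)$. Therefore
\[
\dot\cN_2-L_W\cN_1\approx
-\dot\zeta-\delta V\cdot(\nag\Psi+\dot\zeta\,\nag W).
\]
This is \eqref{q2}, with the stated properties of $\rho_2$.
\end{proof}

\begin{rema}
Without the term $L'$, the remainder $\br$ would contain
$\partial u\,\partial^{N-1}\bD\sigma$, which is controlled only in $L^2$.
The first bound of \eqref{cons} would then be lost.
\end{rema}

\section{Energy estimates}\label{energy}

For $0<\theta\le\delta$ we consider the viscous system
\begin{equation}\label{visc}
\dt U=\cN(U)-\theta\Lambda^4U,
\end{equation}
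whose second equation is understood modulo constants. To a solution we
associate the coefficient
\[
a=1+\dt W+\delta\uV\cdot\nag W .
\]
We fix $h_0,a_0>0$, on which the constants may now depend.

\begin{defi}
A solution $U\in C([0,t_*];\cX^{N+4})$ of \eqref{visc} is
\emph{$R$-admissible} if, on $[0,t_*]$,
\[
h\ge h_0/2,\qquad a\ge a_0/2,\qquad |\zeta|_N+\|u\|_N\le R .
\]
\end{defi}

Such a solution satisfies $|U|_{\cX^{N-1}}\le C(R)$, because
$[\psi]_{N-1}\lesssim\|Ju\|_{N-1}$. By \eqref{visc} and Proposition
\ref{smooth}, $\dt U$ is then bounded in $\cX^{N-5}$ and $\dt^2U$ in
$\cX^{N-9}\subset\cX^3$. Using Proposition \ref{smooth} again, we get
\begin{equation}\label{W}
|\uV|_{10}+|\dt\uV|_6\le C(R),\qquad
|W|_{10}+|\dt W|_6+|\dt^2W|_2\le\kappa\delta\,C(R),
\end{equation}
and consequently
\begin{equation}\label{slow}
|a-1|_6+|\dt a|_{L^\infty}+|\dt h|_{L^\infty}
+\|\dt A\|_{L^\infty(\cS)}\le\delta\,C(R).
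\end{equation}
These bounds do not depend on $\theta$.

\subsection{The linear estimate}

\begin{lemm}\label{linear}
Let $U$ be $R$-admissible and $0\le\vartheta\le\delta$. Let $(\eta,f)$ be
continuous with values in $\tX^4$ and $C^1$ with values in $\tX^0$, and
assume that
\begin{equation}\label{lin}
\left\{\begin{aligned}
(\dt+\delta\uV\cdot\nag+\vartheta\Lambda^4)\eta-Gf&=g_1,\\
(\dt+\delta\uV\cdot\nag+\vartheta\Lambda^4)f+a\eta&=g_2 .
\end{aligned}\right.
\end{equation}
Then $E(\eta,f)=(a\eta,\eta)+(Gf,f)$ is equivalent to
$|\eta|_0^2+[f]_0^2$, and
\[
\frac{dE}{dt}+c\,\vartheta\big(|\eta|_2^2+[f]_2^2\big)
\le C\delta E+2(a\eta,g_1)+2(Gf,g_2).
\]
All the constants depend only on $R$.
\end{lemm}

\begin{proof}
The equivalence follows from \eqref{coer} and \eqref{slow}. Put
$\mathbf v=\bD f^\flat$. By \eqref{inv}, it is $C^1$ in time with values in
$L^2(\cS)$. Since $\dt(f^\flat)$ has trace $\dt f$, \eqref{green} gives
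\begin{equation}\label{dtG}
\frac d{dt}(Gf,f)=2(Gf,\dt f)+\int_\cS(\dt A)\mathbf v\cdot\mathbf v .
\end{equation}
Thus $\frac{dE}{dt}\le2(a\eta,\dt\eta)+2(Gf,\dt f)+C\delta E$, by
\eqref{slow}. When we insert \eqref{lin}, the two terms $(a\eta,Gf)$
cancel.

For the transport terms, we use \eqref{green} with
$\omega=\uV\cdot\nag f^\flat$, where $\uV$ does not depend on $z$.
Integrating by parts horizontally, we find
\begin{align*}
(a\eta,\uV\cdot\nag\eta)&=-\tfrac12\big(\nag\cdot(a\uV)\,\eta,\eta\big),\\
(Gf,\uV\cdot\nag f)&=\sum_{i=1,2}\int_\cS
\Big((A\mathbf v\cdot\bD\uV_i)\,\mathbf v_i
-\tfrac12D_i(\uV_iA)\mathbf v\cdot\mathbf v\Big).
\end{align*}
Both are bounded in absolute value by $CE$.

For the viscous terms, we use \eqref{green} with
$\omega=\Lambda^4f^\flat$:
\[
(Gf,\Lambda^4f)=\int_\cS\Lambda^2(A\mathbf v)\cdot\Lambda^2\mathbf v
\ge c\|\mathbf v\|_2^2-C\|\mathbf v\|_1\|\mathbf v\|_2 .
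\]
By interpolation and Lemma \ref{trace}, this is at least
$c[f]_2^2-C[f]_0^2$. In the same way,
$(a\eta,\Lambda^4\eta)\ge c|\eta|_2^2-C|\eta|_0^2$. The result follows
because $\vartheta\le\delta$.
\end{proof}

\subsection{Uniform bounds}

Let $\Psi_\partial=\partial^N\psi-L_W\zeta$ be the good unknown of case
(a), and define
\[
\cE=|\zeta|_0^2+(G\psi,\psi)
+\sum_{\partial\in\{\partial_x,\partial_y\}}
E(\partial^N\zeta,\Psi_\partial).
\]

\begin{prop}\label{bounds}
Let $U\in C([0,t_*];\cX^{N+4})$ solve \eqref{visc}, with $h\ge h_0/2$ and
$a\ge a_0/2$.

\noindent{\bf i.} At each time, $|\zeta|_N+\|u\|_N\le C(\cE)$.

\noindent{\bf ii.} If $U$ is $R$-admissible, then $\cE\le C(R)$ and
$\frac{d\cE}{dt}\le\delta\,C(R)$.
\end{prop}

\begin{proof}
{\bf i.} One has
$|\zeta|_N\lesssim|\zeta|_0+\sum_\partial|\partial^N\zeta|_0\le C\cE^{1/2}$.
With $C=C(|\zeta|_N)$, it follows from \eqref{green}, \eqref{coer} and
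\eqref{back} that
\[
\|u\|_N\lesssim\|u\|_0+\sum_\partial\|\partial^Nu\|_0
\le C\big(\cE^{1/2}+\|u\|_{N-1}\big),\qquad \|u\|_0\le C\cE^{1/2}.
\]
The term $\|u\|_{N-1}$ is absorbed by interpolation between $\|u\|_0$ and
$\|u\|_N$.

{\bf ii.} Here $C=C(R)$. The bound on $\cE$ comes from \eqref{rem}. By
\eqref{dtG}, the time derivative of $|\zeta|_0^2+(G\psi,\psi)$ is
\[
2(G\psi,\cN_2+\zeta)-2\theta(\zeta,\Lambda^4\zeta)
-2\theta(G\psi,\Lambda^4\psi)+\int_\cS(\dt A)\bD\phi\cdot\bD\phi .
\]
It is at most $C\delta$, since $|\cN_2+\zeta|_1\le C\delta$ and
$\theta\le\delta$.

Next, fix $\partial$ and let $\Psi=\Psi_\partial$. From \eqref{visc},
\[
\dt\Psi=\partial^N\cN_2-L_W\cN_1-L_{\dt W}\zeta
-\theta\Lambda^4\Psi-\theta[\Lambda^4,L_W]\zeta .
\]
By Proposition \ref{quasi}, the pair $(\partial^N\zeta,\Psi)$ therefore
solves \eqref{lin} with $\vartheta=\theta$ and
\[
g_1=\delta\rho_1,\qquad
g_2=\delta\rho_2-L'_{\dt W}\zeta-\theta[\Lambda^4,L_W]\zeta .
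\]
It has the regularity required in Lemma \ref{linear}, because $U$ is
continuous in $\cX^{N+4}$ and $C^1$ in $\cX^N$. One has
$[L'_{\dt W}\zeta]_0\lesssim|\dt W|_4|\zeta|_N\le C\delta$. Together with
\eqref{rem}, this shows that all the source terms but the commutator
contribute at most $C\delta$.

The commutator is absorbed by the dissipation
$\mathcal D^2=\sum_\partial(|\partial^N\zeta|_2^2+[\Psi_\partial]_2^2)$.
Indeed, it is a sum of products of a derivative of $W$ of order at most
$5$ and a derivative of $\zeta$ of order at most $N+3$. Hence, by
\eqref{W},
\[
\big|[\Lambda^4,L_W]\zeta\big|_{-1}\lesssim|W|_7|\zeta|_{N+2}
\le C\kappa(1+\mathcal D).
\]
Proposition \ref{ell} and interpolation give
\[
\kappa|G\Psi|_1\le\kappa|G\Psi|_{1/2}^{1/2}|G\Psi|_{3/2}^{1/2}
\le C[\Psi]_1^{1/2}[\Psi]_2^{1/2}
\le C[\Psi]_0^{1/4}[\Psi]_2^{3/4}\le C\mathcal D^{3/4}.
\]
Summing over $\partial$, we conclude that
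\[
\frac{d\cE}{dt}+c\,\theta\mathcal D^2
\le C\delta+C\theta(1+\mathcal D)\mathcal D^{3/4}.
\]
By Young's inequality, the right-hand side is at most
$C\delta+C\theta+c\,\theta\mathcal D^2$.
\end{proof}

\subsection{The difference of two solutions}

\begin{prop}\label{diff}
Let $U$ be an $R$-admissible solution of \eqref{visc} on $[0,t_*]$. Let
$U'\in C([0,t_*];\cX^7)$ solve \eqref{visc} with viscosity
$\theta'\in[0,\delta]$ and the same initial value. Assume that its norm is
at most $R'$ and that its depth is at least $h_1>0$. Then
\[
\sup_{[0,t_*]}|U'-U|_{\cX^{-1}}\le C(\theta+\theta'),
\]
where $C$ may depend on $R$, $R'$, $h_1$, $t_*$ and the parameters, but not
on $\theta$ or $\theta'$.
\end{prop}

\begin{proof}
We use case (b) with $\dot U=U'-U$. The depth is bounded from below on the
segment joining $U$ and $U'$. Taylor's formula and Proposition
\ref{smooth} with $n=3$ thus give $\dt\dot U=\dot\cN+e$, where
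\[
|e|_{\cX^1}\le C\big(|\dot U|_{\cX^3}^2+\theta+\theta'\big)
\le C\big(|\dot U|_{\cX^{-1}}+\theta+\theta'\big).
\]
In the last step we used
$|\dot U|_{\cX^3}^2\lesssim|\dot U|_{\cX^{-1}}|\dot U|_{\cX^7}$.

By Proposition \ref{quasi}, the pair
$(\dot\zeta,\Psi)=(\dot\zeta,\dot\psi-W\dot\zeta)$ solves \eqref{lin} with
$\vartheta=0$ and
\[
g_1=e_1-\delta\dot\zeta\,\nag\cdot\uV,\qquad g_2=e_2-We_1 .
\]
With $E=E(\dot\zeta,\Psi)$, one has
$|\dot U|_{\cX^{-1}}\le|\dot\zeta|_0+[\Psi]_0+|W\dot\zeta|_0\le CE^{1/2}$.
Hence $|g_1|_0+[g_2]_0\le C(E^{1/2}+\theta+\theta')$, and Lemma
\ref{linear} gives $\frac{dE}{dt}\le C(E+(\theta+\theta')^2)$. Since
$E(0)=0$, Gronwall's lemma ends the proof.
\end{proof}

\section{Main result}\label{sectmain}

The Taylor coefficient of a state $U$ is the quantity
$1+(\dt+\delta\uV\cdot\nag)W$, in which the time derivative is computed
from \eqref{ww}:
\[
\mathfrak a(U)=1+dW(U)\cdot\cN(U)+\delta\uV\cdot\nag W .
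\]
In the original variables, $W$ and $\uV$ are the values of
$\eps\partial_Z\Phi$ and $\nag\Phi$ at the surface. A solution of
\eqref{ww} is always understood to have its depth bounded from below by a
positive constant.

\begin{theo}\label{main}
Let $M>0$, $\mathcal P\subset\mathcal P_M$, $s\ge0$ and $b\in H^{s+18}$.
Let $U^0_p=(\zeta^0_p,\psi^0_p)$, $p\in\mathcal P$, be a bounded family in
$\tX^{s+18}$. Assume that there are $h_0,a_0>0$ such that, for all
$p=(\eps,\mu,\gamma,\beta)\in\mathcal P$,
\[
1+\eps\zeta^0_p-\beta b\ge h_0\quad\text{and}\quad
\mathfrak a(U^0_p)\ge a_0\qquad\text{on }\R^2 .
\]
Then there is $T>0$ such that, for every $p\in\mathcal P$, the system
\eqref{ww} has a unique solution
$U_p\in C([0,\nu T/\eps];\tX^{s+10})$ with initial value $U^0_p$. Moreover,
\[
\sup_{p\in\mathcal P}\ \sup_{0\le t\le\nu T/\eps}
\big(|\zeta_p(t)|_{H^{s+10}}+|\Pig\psi_p(t)|_{H^{s+10}}\big)<\infty .
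\]
\end{theo}

\begin{rema}
This is Theorem 5.1 of \cite{AL}, where the exponents $P$ and $D$ were left
unspecified; here $P=18$ and $D=10$. Our $\mathfrak a$ is the coefficient
(4.5) of \cite{AL} at $t=0$, which is the one used in the proof given
there. (Some scaling factors are missing from the expanded formula printed
just before that theorem.)
\end{rema}

\begin{proof}
We drop the index $p$ and take $N=\lceil s\rceil+12$. Then $b\in H^{N+5}$
and the data are bounded in $\cX^{N+4}$.

\medskip
\noindent{\bf Step 1.} \emph{The viscous problem.} Let $0<\theta\le\delta$.
The operators $e^{-\theta t\Lambda^4}$ form a strongly continuous
contraction semigroup on each $\cX^k$. They map $\cX^{k-j}$ to $\cX^k$ with
norm $\lesssim(\theta t)^{-j/4}$. By Proposition \ref{smooth}, $\cN$ is
Lipschitz from $\cX^{N+4}$ to $\cX^{N+2}$ on bounded sets where $h$ is
bounded from below. Since $t^{-1/2}$ is locally integrable, Picard's
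theorem applies to
\[
U(t)=e^{-\theta t\Lambda^4}U^0
+\int_0^te^{-\theta(t-t')\Lambda^4}\cN(U(t'))\,dt' .
\]
It gives a maximal solution $U^\theta$ of \eqref{visc}, continuous in
$\cX^{N+4}$. This solution can be continued as long as it is bounded in
$\cX^{N+4}$ and $h\ge h_0/2$.

A bound in $\cX^{N-1}$ is in fact enough. Suppose that $U^\theta$ is
bounded in $\cX^k$ on a bounded time interval, with $N-1\le k\le N+3$ and
$h\ge h_0/2$. Then $\cN(U^\theta)$ is bounded in $\cX^{k-2}$. As $t^{-3/4}$
is locally integrable, the above formula bounds $U^\theta$ in $\cX^{k+1}$,
and we can iterate.

\medskip
\noindent{\bf Step 2.} \emph{A uniform time of existence.} At $t=0$ one has
$a=\mathfrak a(U^0)-\theta\,dW(U^0)\cdot\Lambda^4U^0$. Hence $a\ge3a_0/4$
for $\theta$ small enough, which we now assume. By Propositions
\ref{smooth} and \ref{bounds}, $\cE(0)\le\cE_0$ with $\cE_0$ independent of
$p$ and $\theta$.

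As long as
\begin{equation}\label{boot}
h\ge h_0/2,\qquad a\ge a_0/2,\qquad\cE\le\cE_0+1,
\end{equation}
Proposition \ref{bounds}.i shows that $U^\theta$ is $R$-admissible, with
$R=C(\cE_0+1)$. In particular it is bounded in $\cX^{N-1}$, so it can be
continued. Moreover, \eqref{slow} and Proposition \ref{bounds}.ii give
\[
h\ge h_0-C_1\delta t,\qquad a\ge\tfrac34a_0-C_1\delta t,\qquad
\cE\le\cE_0+C_1\delta t,
\]
with $C_1=C(R)$ independent of $p$ and $\theta$. Choose $T>0$ such that
$C_1T<\min(h_0/2,a_0/4,1)$. The inequalities \eqref{boot} then remain
strict for $t\le T/\delta$. By continuity, $U^\theta$ exists and is
$R$-admissible on the whole interval $[0,T/\delta]=[0,\nu T/\eps]$, and
$|U^\theta|_{\cX^{N-1}}\le C(R)$ there.

\medskip
\noindent{\bf Step 3.} \emph{Convergence.} Fix $p$. By Proposition
\ref{diff}, $U^\theta$ is a Cauchy family in $C([0,T/\delta];\cX^{-1})$ as
$\theta\to0$. By interpolation it converges in
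$C([0,T/\delta];\cX^{N-2})$. The limit $U$ satisfies $h\ge h_0/2$ and
$|U|_{\cX^{N-2}}\le C(R)$. Since $\cX^{N-2}\subset\tX^{s+10}$, this is the
required uniform bound. By continuity of $\cN$, one has $\dt U=\cN(U)$, the
second equation holding modulo constants. It holds exactly if we choose the
representative $\psi(t)=\psi^0+\int_0^t\cN_2(U)\,dt'$.

\medskip
\noindent{\bf Step 4.} \emph{Uniqueness.} Any solution $U'$ as in the
statement belongs to $C([0,T/\delta];\cX^7)$. Proposition \ref{diff} with
$\theta'=0$ shows that $U^\theta\to U'$ in $\cX^{-1}$. Thus $\zeta'=\zeta$
and $\nabla\psi'=\nabla\psi$, and the second equation of \eqref{ww} gives
$\psi'=\psi$.
\end{proof}

\appendix
\section{The equations on the strip}\label{app}

The map $(X,z)\mapsto(X,Z)$, with $Z=(\kappa z+\sigma)/\sqrt\mu$, sends
$z=0$ to $Z=\eps\zeta$ and $z=-1/\nu$ to $Z=-1+\beta b$. Its Jacobian is
$\nu h$. Let $\Phi$ solve \eqref{lap}, and let $\phi$ and $u$ be the
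compositions of $\Phi$ and of $(\nag\Phi,\mu^{-1/2}\partial_Z\Phi)$ with
this map. The chain rule gives $\bD\phi=u+u_3\bD\sigma=Ju$.

If a test function $\Omega$ corresponds in the same way to $\omega$, then
Green's formula yields
\[
\frac1{\mu\nu}(\cG\psi,\uo)
=\frac1{\mu\nu}\int\big(\mu\nag\Phi\cdot\nag\Omega
+\partial_Z\Phi\,\partial_Z\Omega\big)\,dX\,dZ
=\int_\cS hJ^{-1}\bD\phi\cdot J^{-1}\bD\omega .
\]
The last integral is $\int_\cS A\bD\phi\cdot\bD\omega$. Hence
$\phi=\psi^\flat$ and $G=\frac1{\mu\nu}\cG$.

On the surface, $\nag\sigma=\eps\sqrt\mu\,\nag\zeta$ and
\[
\mu^{-1/2}\cG\psi=u_3-V\cdot\nag\sigma=F_3,\qquad
\nag\psi=V+u_3\nag\sigma .
\]
The first identity is $G\psi=\kappa^{-1}\uF_3$. Together, they give
$F_3+\nag\sigma\cdot\nag\psi=(1+|\nag\sigma|^2)u_3$. The nonlinear terms in
the second equation of \eqref{ww} are therefore equal to
\[
\frac\delta2|V+u_3\nag\sigma|^2-\frac\delta2(1+|\nag\sigma|^2)u_3^2
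=\frac\delta2|u|^2-\delta u_3F_3 ,
\]
which proves \eqref{N}.

\end{document}
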